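\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:classification}}
\newtheorem*{introC}{Theorem \ref{thm:exotic}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wh}{\widehat}

\title{Stabilization and triple points of surfaces embedded in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the triple point number of orientable surfaces in the $4$-sphere is not additive under connected sum. For an odd prime $p$, the $2$-twist-spun $(2,p)$ torus knot has triple point number at least linear in $p$, but its sum with an unknotted orientable surface of large genus has a diagram with $O((\log p)^2)$ triple points. Our main tool is a relative version of the Heegaard complexes of Aranda, Blackwell, Kim, Naylor, and Pongtanapaisan. With it we classify oriented surface-knots up to the addition of trivial handles. We also prove that topologically isotopic oriented surface-knots become smoothly isotopic after adding trivial handles, whatever their knot group.
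\end{abstract}
\maketitle

\section{Introduction}

A basic way to measure a knot is to count the singularities in its simplest diagram. For knots in $S^3$ this gives the crossing number. For a surface $F\subset S^4$ it gives the \emph{triple point number} $t(F)$, the least number of triple points in a generic projection to $\R^3$ of a surface isotopic to $F$; see \cite{CKS04}. Placing two diagrams side by side shows that $t(F\# F')\le t(F)+t(F')$, and as with crossing number one asks whether equality holds. Satoh \cite{Sat} showed that it can fail when a summand is non-orientable. To our knowledge, the question has remained open for orientable surfaces.

In this paper, we answer it in the negative. Let $U_k$ be the unknotted orientable surface of genus $k$, so that $t(U_k)=0$.

\begin{introA}
There are constants $c,C>0$ such that, for every odd prime $p$, the $2$-twist-spin $K_p$ of the $(2,p)$ torus knot satisfies
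\[
t(K_p)\ge cp\qquad\text{and}\qquad t(K_p\# U_k)\le C(\log p)^2\ \text{ for all large }k.
\]
In particular, triple point number is not additive for orientable surfaces.
\end{introA}

The upper bound comes from dimension five. Aranda, Blackwell, Kim, Naylor, and Pongtanapaisan \cite{ABKNP} encode a $3$-manifold in $S^5$ by a \emph{Heegaard complex}: one surface in $S^4$ with two systems of compressing disks. They improve a Heegaard complex by adding unknotted spheres and tubes until it has the form they need. We apply this idea to a $3$-manifold in $S^4\times I$ joining two surfaces $F_0$ and $F_1$. Its Heegaard surface is obtained from each $F_i$ by adding spheres and tubes, and we add further tubes until both sets of tubes become trivial. When this succeeds, $F_0\# U_{k}$ and $F_1\# U_{l}$ are isotopic for some $k$ and $l$, and we call $F_0$ and $F_1$ \emph{stably isotopic}.

There is just one obstruction. A \emph{marking} of a surface-knot identifies its group, peripheral subgroup, and meridian with a fixed triple $(G,P,m)$. We associate to this triple a space $Z(G,P,m)$, and to a marked surface-knot a \emph{fundamental class} in $\pi_4(Z(G,P,m))$.

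\begin{introB}
Two oriented surface-knots in $S^4$ are stably isotopic if and only if they have markings by a common triple for which their fundamental classes agree.
\end{introB}

It follows that the stable isotopy class of a $2$-twist-spun two-bridge knot depends only on the oriented homotopy type of the associated lens space. Two-bridge knots with very different crossing numbers can have homotopy equivalent lens spaces, and this gives the upper bound. For the lower bound, we show that the $\rho$-invariant of the lens space, which is not a homotopy invariant, is at most a constant times the number of triple points.

The method also applies to exotic surfaces. Baykur and Sunukjian \cite{BS16} used the middle level of a cobordism to prove that homologous surfaces become isotopic after adding tubes. They showed that trivial tubes suffice for topologically isotopic surfaces with cyclic knot group. We need no hypothesis on the group.

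\begin{introC}
If two smooth, closed, connected, oriented surfaces in a closed oriented $4$-manifold are topologically isotopic, then they are smoothly stably isotopic.
\end{introC}

\begin{remark}
Several ideas used here have earlier sources. Theorem \ref{thm:classification} is modeled on the stable classification of $4$-manifolds by bordism \cite{Kre99}, and our fundamental class is a relative of the rack space and colored cobordism invariants of \cite{FRS07,CKS01}. The use of signature defects of Seifert solids as invariants of $2$-knots is due to Ruberman \cite{Rub83}. The usual lower bounds for triple point number come instead from quandle cocycle invariants, as in \cite{SS04}. Those invariants do not change under trivial stabilization.
\end{remark}

\subsection*{Organization}
In Section \ref{sec:tubings}, we review tubings and give a criterion for a collection of tubes to be stably trivial. In Section \ref{sec:existence}, we introduce relative Heegaard complexes and prove Theorem \ref{thm:classification}. In Section \ref{sec:examples}, we apply it to twist-spun knots. In Section \ref{sec:rho}, we bound triple point numbers from below. In Section \ref{sec:applications}, we prove Theorems \ref{thm:main} and \ref{thm:exotic} and ask some questions.

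\section{Calculus of tubings}\label{sec:tubings}

Manifolds are smooth, compact, and oriented unless we say otherwise. Throughout, $X$ is a closed connected $4$-manifold and $I=[0,1]$. A \emph{surface-knot} is a closed connected surface in $X$, and a \emph{$2$-knot} is a $2$-sphere in $S^4$.

Let $F$ be a proper submanifold of codimension two in $X$ or $X\times I$. We write $\partial\nu(F)$ for the circle bundle bounding a tubular neighborhood, and $\pi(F)$ for the fundamental group of the exterior, based on $\partial\nu(F)$. The fiber through the basepoint is the \emph{meridian} $m_F$. If $F$ is connected, the \emph{peripheral subgroup} $P(F)$ is the image of $\pi_1(\partial\nu(F))$ in $\pi(F)$. The meridian is central in $P(F)$. When we move a basepoint, we move it within $\partial\nu(F)$.

\subsection{Tubings}

\emph{Tubing} $F$ means performing ambient surgery on a $1$-handle, compatibly with the orientation. The core of the handle is the \emph{guiding arc}. We use the following standard facts; see \cite{HK79,Boy88}.

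\begin{enumerate}
\item[(T1)] Tubing a surface along a family of disjoint arcs depends, up to isotopy, only on the homotopy classes of the arcs in the exterior, with endpoints free to move in $\partial\nu(F)$.
\item[(T2)] Tubing adds one relation to $\pi(F)$, which identifies the meridians at the two ends of the arc along the arc. If $F$ is connected and the arc represents $g\in\pi(F)$, this relation is $[g,m_F]=1$, and the new peripheral subgroup is generated by the images of $P(F)$ and $g$.
\end{enumerate}

Fact (T2) also holds for $3$-manifolds in $X\times I$. In both dimensions, the exterior of the trace of the tubing is built from the old exterior with a $2$-handle, and from the new one with a handle of index at least three.

A guiding arc on a surface-knot $F$ is \emph{trivial} if it represents an element of $P(F)$. By (T1), tubing along $k$ trivial arcs gives $F\# U_k$. By (T2), it does not change the group or the peripheral subgroup.

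\subsection{Recognizing trivial stabilizations}

Suppose that a surface-knot $\Sigma$ is obtained from a surface-knot $F$ by adding a split unlink $O$ of $2$-spheres and then tubing. There is a natural homomorphism
\[
\iota\colon\pi(F)\longrightarrow\pi(F\cup O)\longrightarrow\pi(\Sigma),
\]
where the first map is the inclusion of a free factor.

\begin{lemma}\label{lem:recognition}
If $\iota$ is an isomorphism and $\iota(P(F))=P(\Sigma)$, then $\Sigma$ and $F$ are stably isotopic.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_k$ be the components of $O$. They bound disjoint $3$-balls $B_1,\dots,B_k$ which miss $F$, although the tubes may pass through them. Let $r$ be the number of tubes.

Choose disjoint arcs $a_j$ from $F$ to $O_j$ whose interiors miss $F$, the balls, and the tubes. Each $a_j$ is a guiding arc on $\Sigma$. Since $\iota$ is onto, every element of $\pi(\Sigma)$ is represented by a loop missing $F$, the balls, and the tubes. By inserting such a loop at the start of $a_j$, we may assume that $a_j$ is trivial as an arc on $\Sigma$. Tubing $\Sigma$ along all the $a_j$ then gives a surface $\Sigma'$ isotopic to $\Sigma\# U_k$, with the same group and peripheral subgroup as $\Sigma$.

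Now perform the tubings in the other order. Tubing $F\cup O$ along the $a_j$ gives a surface $F'$, which is isotopic to $F$ by shrinking each $a_j\cup B_j$. The surface $\Sigma'$ is obtained from $F'$ by adding the $r$ original tubes. By hypothesis, $\pi(F')\to\pi(\Sigma')$ is an isomorphism taking $P(F')$ onto $P(\Sigma')$. Each of the $r$ guiding arcs represents an element of $\pi(F')$ whose image lies in $P(\Sigma')$, by (T2). That element therefore lies in $P(F')$. So all $r$ arcs are trivial, and $\Sigma'$ is isotopic to $F\# U_r$.
\end{proof}

\section{Existence of common stabilizations}\label{sec:existence}

In this section, we prove Theorem \ref{thm:classification} in three steps. First, we describe a cobordism between two surface-knots by a relative Heegaard complex. Next, we tube the cobordism until Lemma \ref{lem:recognition} applies on both sides of its Heegaard surface. Finally, we obtain suitable cobordisms by transversality.

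\subsection{Relative Heegaard complexes}

A \emph{cobordism} between surface-knots $F_0$ and $F_1$ is a properly embedded $3$-manifold $Y\subset X\times I$ with oriented boundary $(F_1\times\{1\})-(F_0\times\{0\})$.

\begin{definition}
A \emph{relative Heegaard complex} for $(F_0,F_1)$ is a triple $(\Sigma;D_0,D_1)$ in which $\Sigma\subset X$ is a surface-knot and $D_i$ is a collection of disjoint framed compressing disks for $\Sigma$. We require that compressing along $D_i$ yields, up to isotopy, the split union of $F_i$ and an unlink of $2$-spheres.
\end{definition}

Omitting $F_0$ and $F_1$ gives the Heegaard complexes of \cite[\S4.1]{ABKNP}. Compression is inverse to tubing, so there are natural homomorphisms $\iota_i\colon\pi(F_i)\to\pi(\Sigma)$.

\begin{proposition}\label{prop:heegaard}
A connected cobordism $Y$ gives a relative Heegaard complex $(\Sigma;D_0,D_1)$ and an isomorphism $\pi(\Sigma)\cong\pi(Y)$. This isomorphism identifies $P(\Sigma)$ with $P(Y)$, and $\iota_i$ with the map induced by inclusion.
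\end{proposition}

\begin{proof}
In codimension two, we can isotope $Y$ rel boundary so that the projection $Y\to I$ is Morse, with critical points in order of increasing index \cite{Per75,BP16}. Let $\Sigma$ be a level between the critical points of index $1$ and $2$. Going up from $F_0$ to $\Sigma$, we see births of unknotted spheres and then tubings. We see the same going down from $F_1$. The cocores of the tubes give $D_0$ and $D_1$.

Viewed from $\Sigma$, in either direction, all critical points have index $2$ or $3$. Hence $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(Y)$ is onto. A critical point of index $j$ adds a $(j+1)$-handle to the exterior. So the exterior of $Y$ is built from a thickening of the exterior of $\Sigma$ with $3$- and $4$-handles, and the claims follow.
\end{proof}

\subsection{Controlling the group}

\begin{proposition}\label{prop:cobordism}
Let $Y$ be a connected cobordism between $F_0$ and $F_1$. Suppose there is a homomorphism $\theta\colon\pi(Y)\to G$ such that, for $i=0,1$, the composite $\pi(F_i)\to\pi(Y)\to G$ is an isomorphism taking $P(F_i)$ onto $\theta(P(Y))$. Then $F_0$ and $F_1$ are stably isotopic.
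\end{proposition}

\begin{proof}
Let $N=\ker\theta$ and $m=m_{F_0}$. We regard $\pi(F_0)$ as a subgroup of $\pi(Y)$, so that $\pi(Y)=\pi(F_0)\ltimes N$. Let $N_0\subset N$ be the normal closure in $\pi(Y)$ of $\{[g,m]:g\in N\}$.

We claim that $N_0=N$. The quotient of $\pi(Y)$ by the normal closure of $m$ is $\pi_1(X)$, and $\pi(F_0)$ maps onto it. Thus $\pi(Y)$ is generated by $\pi(F_0)$ and the conjugates of $m$. For $a\in\pi(F_0)$ and $g\in N$, we have $(ag)m(ag)^{-1}\equiv ama^{-1}$ modulo $N_0$. Hence $\pi(F_0)$ maps onto $\pi(Y)/N_0$, which proves the claim.

Since $\pi(Y)$ and $G$ are finitely presented, $N$ is finitely normally generated. It is therefore the normal closure of finitely many elements $[g_j,m]$ with $g_j\in N$. Tube $Y$ along arcs in the interior of $X\times I$ representing the $g_j$, and call the result $Y'$. By (T2), $\theta$ induces an isomorphism $\pi(Y')\to G$ taking $P(Y')$ onto $\theta(P(Y))$. So each map $\pi(F_i)\to\pi(Y')$ is an isomorphism taking $P(F_i)$ onto $P(Y')$.

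Apply Proposition \ref{prop:heegaard} to $Y'$. By Lemma \ref{lem:recognition}, the resulting surface $\Sigma$ is stably isotopic to both $F_0$ and $F_1$.
\end{proof}

\subsection{From homotopies to cobordisms}

\begin{definition}
A \emph{target} is a space $Z=E\cup D(\xi)$. Here $E$ is a connected CW complex, $\xi$ is an oriented plane bundle over a connected CW complex, and the disk bundle $D(\xi)$ is attached by a map $S(\xi)\to E$ of its circle bundle.

A map $f\colon X\to Z$ is \emph{adapted} to a surface-knot $F$ if it restricts to an oriented bundle map from a tubular neighborhood of $F$ to $D(\xi)$ and sends the exterior to $E$. It is \emph{faithful} if, in addition, $\pi(F)\to\pi_1(E)$ is an isomorphism taking $P(F)$ onto the image of $\pi_1(S(\xi))$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that $f_0,f_1\colon X\to Z$ are faithful maps adapted to $F_0$ and $F_1$. If $f_0$ and $f_1$ are homotopic, then $F_0$ and $F_1$ are stably isotopic.
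\end{theorem}

\begin{proof}
Let $G=\pi_1(E)$, and let $P\subset G$ be the image of $\pi_1(S(\xi))$. Make a homotopy $h\colon X\times I\to Z$ transverse to the zero section of $\xi$, rel boundary. The preimage of the zero section is a cobordism $Y$. As in the Pontryagin--Thom construction, we may assume that $h$ is a bundle map on a tubular neighborhood of $Y$ and sends the exterior to $E$. We obtain a surjection $\theta\colon\pi(Y)\to G$.

Let $Y_1,\dots,Y_s$ be the components of $Y$. Choose points $y_j\in\partial\nu(Y_j)$ away from $X\times\partial I$. Since $S(\xi)$ is connected, we may assume that the bundle map sends them all to its basepoint. Since $\theta$ is onto, we can join $y_1$ to each other $y_j$ by an arc in the exterior whose image is a null-homotopic loop in $E$. Tube $Y$ along these arcs.

The meridians identified by each tube have the same image in $G$, so $\theta$ descends to the resulting connected cobordism. Its peripheral subgroup is generated by those of the $Y_j$, based using the arcs, so it maps into $P$. The restriction of $\theta$ to $\pi(F_i)$ is the map induced by $f_i$, up to a change of basepoint within $S(\xi)$. It is therefore an isomorphism taking $P(F_i)$ onto $P$, and Proposition \ref{prop:cobordism} applies.
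\end{proof}

\subsection{The fundamental class}

Now let $X=S^4$. A \emph{marking} of $F$ by $(G,P,m)$ is an isomorphism $\theta\colon\pi(F)\to G$ with $\theta(P(F))=P$ and $\theta(m_F)=m$. In this case $m$ normally generates $G$ and generates $H_1(G)\cong\Z$. We have $P=Q\times\langle m\rangle$, where $Q=P\cap[G,G]$. Define the target
\[
Z(G,P,m)=BG\cup(BQ\times D^2),
\]
with attaching map $BQ\times S^1=BP\to BG$ induced by inclusion. It is simply connected by van Kampen's theorem.

Frame $F$ so that the pushoffs of loops are null-homologous in the exterior. Then $\theta$ gives a homomorphism $\pi_1(F)\to Q$, and hence a map $F\times D^2\to BQ\times D^2$. Extend it by a map from the exterior to $BG$ inducing $\theta$. Both maps exist and are unique up to homotopy because $BQ$ and $BG$ are aspherical. The result is a faithful map adapted to $F$. Its homotopy class is the \emph{fundamental class}
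\[
[F,\theta]\in\pi_4(Z(G,P,m)).
\]

\begin{theorem}\label{thm:classification}
Two oriented surface-knots in $S^4$ are stably isotopic if and only if they have markings by a common triple for which their fundamental classes agree.
\end{theorem}

\begin{proof}
If the classes agree, apply Theorem \ref{thm:criterion}. Conversely, an isotopy transports markings and preserves fundamental classes, so it is enough to compare $F$ with $F\# U_1$. Form the sum inside a ball $\Delta\times D^2\subset F\times D^2$, where the disk $\Delta$ is mapped to the basepoint $*$ of $BQ$. We can choose the two adapted maps to agree outside this ball and to send the ball into $\{*\}\times D^2$. That disk is contractible, so the maps are homotopic.
\end{proof}

\section{Examples of stably isotopic $2$-knots}\label{sec:examples}

Let $p\ge3$ be odd, and let $0<q<p$ be coprime to $p$. Write $K_{p,q}$ for the $2$-twist-spin of the two-bridge knot with fraction $p/q$, and put $K_p=K_{p,1}$. By Zeeman \cite{Zee65}, $K_{p,q}$ is fibered. Its fiber is the punctured lens space $L(p,q)$, and its monodromy is induced by the covering involution. We orient $K_{p,q}$ as the boundary of this fiber. Its group is
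\[
G_p=\langle u,m\mid u^p=1,\ mum^{-1}=u^{-1}\rangle,
\]
and its peripheral subgroup is $\langle m\rangle$. Any isomorphism $\varphi\colon\pi_1(L(p,q))\to\Z/p=\langle u\rangle$ determines a marking $\theta_\varphi$. Surgery on $K_{p,q}$ gives an $L(p,q)$-bundle $M_{p,q}$ over $S^1$.

\begin{proposition}\label{prop:twistspun}
If $q$ is a square modulo $p$, then $K_p$ and $K_{p,q}$ are stably isotopic.
\end{proposition}

\begin{proof}
Here $Z=Z(G_p,\langle m\rangle,m)$ is obtained from $BG_p$ by attaching a $2$-cell along $m$. Hence $H_i(Z)\cong H_i(G_p)$ for $i\ge2$. Consider the Wang sequence of $G_p=\Z/p\rtimes\Z$. The groups $H_2(\Z/p)$ and $H_4(\Z/p)$ vanish, and $m-1$ acts invertibly on $H_1(\Z/p)$. It follows that $H_2(G_p)=0$, that $H_3(G_p)$ is a quotient of $H_3(\Z/p)\cong\Z/p$, and that the connecting map $H_4(G_p)\to H_3(\Z/p)$ is injective.

Thus $Z$ is $2$-connected and $\pi_3(Z)$ has odd order. Whitehead's exact sequence \cite{Whi50}
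\[
\pi_3(Z)\otimes\Z/2\longrightarrow\pi_4(Z)\longrightarrow H_4(Z)
\]
shows that the Hurewicz map is injective. The Hurewicz image of $[K_{p,q},\theta_\varphi]$ is the image of $[M_{p,q}]$ in $H_4(G_p)$, since both correspond to the class of the knot exterior in $H_4(BG_p,S^1)$. By naturality of the Wang sequence, the connecting map sends this class to $\varphi_*[L(p,q)]\in H_3(\Z/p)$. So $\varphi_*[L(p,q)]$ determines the fundamental class.

If $q$ is a square modulo $p$, there is an orientation-preserving homotopy equivalence $g\colon L(p,1)\to L(p,q)$ \cite{Whi41}. The markings given by $\varphi\circ g_*$ and $\varphi$ then have equal fundamental classes, and Theorem \ref{thm:classification} applies.
\end{proof}

Let $s(p,q)$ be the sum of the partial quotients in the regular continued fraction of $p/q$. The two-bridge knot with this fraction has a diagram with $s(p,q)$ crossings. In a twist-spin, each full twist can be performed by swinging a strand once over and once under the knotted tangle, which creates two triple points per crossing; see \cite{Sat02}. Therefore
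\begin{equation}\label{eq:upper}
t(K_{p,q})\le4s(p,q).
\end{equation}

\begin{example}
Let $n\ge2$ be even, and take $p=n^4+1$ and $q=n^2$. Then $p/q=n^2+1/n^2$, so $s(p,q)=2n^2$. Proposition \ref{prop:twistspun} and \eqref{eq:upper} give $t(K_p\# U_k)\le8n^2<8\sqrt p$ for all large $k$.
\end{example}

\section{Triple points and $\rho$-invariants}\label{sec:rho}

We now show that $t(K_p)$ grows at least linearly. The idea is to build a Seifert solid from a diagram, and to confine its $\rho$-invariant to a piece whose size is proportional to the number of triple points. The constants $C_0,C_1,\dots$ below are absolute. In particular, they do not depend on $p$.

\subsection{Signature defects}

Let $Y$ be a closed $3$-manifold and let $\varphi\in H^1(Y;\Z/p)$. Some positive multiple $r(Y,\varphi)$ bounds a $4$-manifold $W$ over $\Z/p$. If $\widetilde W$ is the associated $p$-fold cover, then
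\[
\rho(Y,\varphi)=\frac1r\Big(\frac1p\sign\widetilde W-\sign W\Big)
\]
is independent of $r$ and $W$. It is the Cheeger--Gromov invariant of $(Y,\varphi)$. It is additive under disjoint union and vanishes when $\varphi=0$. For a lens space $L$ with fundamental group $\Z/p$, we write $\rho(L)$ for the invariant of the universal cover. We use two results from \cite{Cha16}.

\begin{theorem}[\cite{Cha16}]\label{thm:cha}
There is a constant $C_0$ such that $|\rho(Y,\varphi)|\le C_0n$ for every $\varphi$ whenever $Y$ has a triangulation with $n$ tetrahedra. Moreover,
\[
|\rho(L(p,1))|=\frac{(p-1)(p-2)}{3p}.
\]
\end{theorem}

Let $Y$ be a connected Seifert solid for a $2$-knot $K$, and let $\wh Y=Y\cup B^3$. Pushing off $Y$ gives a homomorphism from $\pi_1(\wh Y)=\pi_1(Y)$ to the commutator subgroup of $\pi(K)$. For $K=K_{p,q}$, this is a class $\varphi\in H^1(\wh Y;\Z/p)$. The next lemma is a simple instance of the invariance studied in \cite{Rub83}.

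\begin{lemma}\label{lem:invariance}
If $Y$ is any connected Seifert solid for $K_{p,q}$, then $\rho(\wh Y,\varphi)=\rho(L(p,q))$.
\end{lemma}

\begin{proof}
Write $L=L(p,q)$. The manifold $\wh Y$ embeds in $M_{p,q}$, dual to the generator of $H^1(M_{p,q})$. It lifts to the infinite cyclic cover $L\times\R$, where it separates the two ends. For large $s$, the region $W$ between $\wh Y$ and $L\times\{s\}$ is a cobordism over $\Z/p$. We have $W\subset L\times\R$ and $\widetilde W\subset S^3\times\R$. Both ambient manifolds have trivial rational second homology, so the intersection forms of $W$ and $\widetilde W$ vanish.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $Y$ be a closed $3$-manifold, let $N\subset Y$ be a codimension-zero submanifold triangulated with $n$ tetrahedra, and let $S\subset Y\setminus N$ be a union of disjoint $2$-spheres. If $\varphi\in H^1(Y;\Z/p)$ vanishes on $Y\setminus(N\cup S)$, then $|\rho(Y,\varphi)|\le C_1n$.
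\end{lemma}

\begin{proof}
Attaching $3$-handles along $S$ gives a cobordism over $\Z/p$. The second homology of this cobordism and of its cover comes from the boundary, so both signatures vanish. We may therefore assume that $S$ is empty.

Write $Y=N\cup_{\partial N}A$, and trivialize the cover over $A$. Let $N'$ be a second copy of $N$, carrying the trivial cover. Glue $N\times I$, $A\times I$, and $N'\times I$ to the product of $\partial N$ with a hexagon, along alternate sides. This gives a $4$-manifold $W$ over $\Z/p$ whose boundary consists of $Y$, $N\cup N'$, and $A\cup N'$. The cover of $A\cup N'$ is trivial.

Second homology classes from the three product pieces can be pushed into $\partial W$, so they lie in the radical of the intersection form. By the Mayer--Vietoris sequence, they span a subspace of codimension at most $2b_1(\partial N)\le12n$. Thus $|\sign W|\le12n$. The cover is trivial over $\partial N$, so the same argument gives $|\sign\widetilde W|\le12np$. It follows that
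\[
|\rho(Y,\varphi)|\le|\rho(N\cup N')|+24n.
\]
After one barycentric subdivision, the double $N\cup N'$ has a triangulation with $48n$ tetrahedra. Theorem \ref{thm:cha} completes the proof.
\end{proof}

\subsection{Seifert solids from diagrams}

The construction below is a form of the Seifert algorithm of Carter and Saito \cite{CS97}. A diagram may have many double curves and branch points even when it has few triple points. The purpose of the spheres in the statement is to remove their contribution.

\begin{proposition}\label{prop:solid}
Suppose that a $2$-knot $K$ has a diagram with $t$ triple points. Then there are a connected Seifert solid $Y$, a codimension-zero submanifold $N\subset\wh Y$, and a union of disjoint $2$-spheres $S\subset\wh Y\setminus N$ such that
\begin{enumerate}
\item $N$ has a triangulation with at most $C_2t$ tetrahedra, and
\item every loop in $\wh Y\setminus(N\cup S)$ has trivial image in $\pi(K)$.
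\end{enumerate}
\end{proposition}

\begin{proof}
Place $K$ in $\R^3\times[-1,1]$, at height $0$ away from the double points of its projection. Cut the double point set at the triple points. The pieces are of three kinds:
\begin{itemize}
\item \emph{circles}, which contain no triple or branch points;
\item \emph{isolated arcs}, which have a branch point at each end;
\item \emph{edges}, which have a triple point at one end or both.
\end{itemize}
There are at most $6t$ edges. Call their endpoints \emph{vertices}; there are at most $7t$ of these. Choose disjoint balls in $\R^3$, consisting of a small ball about each vertex and a regular neighborhood of each isolated arc. Let $R$ be the complement of their interiors.

\medskip\noindent\textbf{Step 1: the solid over $R$.}
Over $R$, the diagram near each double curve is the product of that curve with an oriented classical crossing. Give the complementary regions their Alexander numbering $n$, with $n=0$ at infinity, and smooth all crossings according to the orientation. This yields disjoint surfaces $\Sigma_j\subset R$, where $\Sigma_j$ separates $\{n=j-1\}$ from $\{n=j\}$.

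Let $R_j$ be the closure of $\{n\ge j\}$ if $j>0$, and of $\{n<j\}$ if $j\le0$. These are compact, and form two disjoint nested families. Choose distinct depths $h_j>2$ which decrease as we move inward in each family. Then the $3$-manifolds
\[
V_j=(\Sigma_j\times[-h_j,0])\cup(R_j\times\{-h_j\})
\]
are pairwise disjoint. Each loop in $V_j$ can be pushed down to $R_j\times\{-h_j\}$, which lies below $K$. It is therefore trivial in $\pi(K)$.

Along each double curve in $R$, join the $V_j$ by a \emph{block}: the product of the curve with the half-twisted band of the classical Seifert algorithm. The union of the $V_j$ and the blocks spans the part of $K$ over $R$.

\medskip\noindent\textbf{Step 2: the solid over the balls.}
Let $B$ be one of the balls. Over $\partial B$, we have constructed a Seifert surface for the link $K\cap(\partial B\times\R)$, together with some horizontal spheres lying below it. Fill each such sphere with a horizontal copy of $B$, and include this copy in the corresponding $V_j$. A properly embedded oriented surface in a $4$-ball, together with any Seifert surface for its boundary, bounds an oriented $3$-manifold. So we can fill in the rest with a $3$-manifold $Y_B\subset B\times\R$ lying above the horizontal balls.

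If $B$ is a ball about a vertex, the link diagram on $\partial B$ is the standard one at a triple point or a branch point. Up to diffeomorphism, there are finitely many possibilities for the part of $K$ over $B$ together with the Seifert surface and its bands. We fix one filling $Y_B$ for each possibility, once and for all.

After rounding corners and discarding closed components, we obtain a connected Seifert solid $Y$.

\medskip\noindent\textbf{Step 3: cutting the solid.}
Let $\Theta\subset Y$ be the union of the fillings over the vertices and the blocks over the edges. It is assembled from at most $13t$ pieces, of finitely many types, glued along bands. Triangulate each type so that its bands are standard rectangles. Then $\Theta$ has a triangulation with $O(t)$ tetrahedra in which $\Theta\cap K$ is a subcomplex.

Cut $Y$ along the following disjoint properly embedded surfaces:
\begin{enumerate}
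\item[(a)] the frontier of $\Theta$;
\item[(b)] for each double circle, the annulus in its block which is the product of the circle with a cocore of the band;
\item[(c)] for each ball $B$ about an isolated arc, the frontier of $Y_B$.
\end{enumerate}
In case (c), the link diagram on $\partial B$ has no crossings, so each component of the frontier is a copy of a subsurface of $\partial B$. Thus all the surfaces in (b) and (c) are planar.

Outside $\Theta$, each resulting piece has trivial image in $\pi(K)$. Indeed, it is either a component of some $V_j$ with collars attached, or a component of a filling $Y_B$ as in (c). We treated the first case in Step 1. In the second, the part of $K$ over $B$ is an annulus, which remains connected when we delete the lower preimage of the double arc. The Wirtinger presentation of $\pi_1((B\times\R)\setminus K)$ then has one generator. Loops in $Y$ have linking number zero with $K$, so those in $Y_B$ are trivial.

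\medskip\noindent\textbf{Step 4: capping off.}
The boundaries of the cutting surfaces are disjoint circles on the sphere $K$. They bound disjoint disks in the ball $\wh Y\setminus Y$. These disks cut the ball into smaller balls, each of which meets $K$ in one complementary region of the circles.

Let $S$ consist of the surfaces in (b) and (c), capped with the disks. Its components are spheres. Let $N$ be the union of $\Theta$ with the smaller balls attached to it. Every other piece of $\wh Y$ is obtained from a piece in Step 3 by attaching balls along connected surfaces. This adds no generators to the fundamental group, which proves (2).

To triangulate $N$, take each planar component of $\Theta\cap K$, cone off its boundary circles to get a sphere, and then cone off that sphere. This adds $O(t)$ tetrahedra in total, which proves (1).
\end{proof}

\begin{theorem}\label{thm:lower}
We have $|\rho(L(p,q))|\le C_1C_2\,t(K_{p,q})$. Consequently, there is a constant $c>0$ such that $t(K_p)\ge cp$ for all odd $p\ge3$.
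\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:solid} to a diagram with the least number of triple points. The inequality follows from Lemmas \ref{lem:invariance} and \ref{lem:estimate}. For the last statement, Theorem \ref{thm:cha} gives $|\rho(L(p,1))|\ge2p/27$ when $p\ge3$.
\end{proof}

\section{Applications and future directions}\label{sec:applications}

\subsection{Non-additivity}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for every odd prime $p$, the $2$-twist-spin $K_p$ of the $(2,p)$ torus knot satisfies
\[
t(K_p)\ge cp\qquad\text{and}\qquad t(K_p\# U_k)\le C(\log p)^2\ \text{ for all large }k.
\]
In particular, triple point number is not additive for orientable surfaces.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. Yao and Knuth \cite{YK75} proved that the average of $s(p,q)$ over $0<q<p$ is $O((\log p)^2)$. Half of these $q$ are squares modulo $p$, so for some square $q$ the number $s(p,q)$ is at most twice the average. By Proposition \ref{prop:twistspun}, $K_p\# U_k$ is isotopic to $K_{p,q}\# U_k$ for all large $k$. Then \eqref{eq:upper} gives
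\[
t(K_p\# U_k)\le t(K_{p,q})\le4s(p,q)\le C(\log p)^2.
\]
For large $p$, this is smaller than $t(K_p)+t(U_k)$.
\end{proof}

\begin{remark}
Adding the handles one at a time, we find an orientable surface-knot $F$ with $t(F\# U_1)<t(F)$. There are also examples in which both summands are knotted. Take $F=K_p$ and $F'=K_p\# U_k$, with $q$ and $k$ as in the proof. Using the handles twice shows that $F\# F'$ is isotopic to $K_{p,q}\# K_{p,q}\# U_k$. Hence $t(F\# F')\le2C(\log p)^2<t(F)$ for large $p$.
\end{remark}

In all of our examples, one summand has positive genus. We do not settle the following case.

\begin{question}
Is triple point number additive when both summands are $2$-spheres?
\end{question}

\subsection{Exotic surfaces}

\begin{theorem}\label{thm:exotic}
If two smooth, closed, connected, oriented surfaces in a closed oriented $4$-manifold are topologically isotopic, then they are smoothly stably isotopic.
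\end{theorem}

\begin{proof}
Let $h\colon X\to X$ be a homeomorphism, isotopic to the identity, which takes $F_0$ to $F_1$ as oriented surfaces. Normal bundles of locally flat surfaces are unique up to ambient isotopy \cite[\S9.3]{FQ90}. We may therefore assume that $h$ is a bundle map between tubular neighborhoods.

Regard $X$ itself as a target, with $E$ the exterior of $F_1$ and $\xi$ its normal bundle. Then $h$ is a faithful map adapted to $F_0$, and the identity is a faithful map adapted to $F_1$. They are homotopic, so Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Counting stabilizations}

The number of handles produced by Theorem \ref{thm:criterion} depends on a cobordism obtained by transversality, and we have no estimate for it. For twist-spun knots, an explicit relative Heegaard complex would give one.

\begin{question}
If $q$ is a square modulo $p$, are $K_p\# U_1$ and $K_{p,q}\# U_1$ isotopic? If not, is the number of handles needed bounded independently of $p$ and $q$?
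\end{question}

\begin{thebibliography}{ABKNP}

\bibitem[ABKNP]{ABKNP} R. Aranda, S. Blackwell, G. Kim, P. Naylor, and P. Pongtanapaisan, \emph{Bridge position of $3$-manifolds embedded in the $5$-sphere}, arXiv:2604.12182 (2026).

\bibitem[BS16]{BS16} R. \.{I}. Baykur and N. Sunukjian, \emph{Knotted surfaces in $4$-manifolds and stabilizations}, J. Topol. 9 (2016).

\bibitem[BP16]{BP16} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016).

\bibitem[Boy88]{Boy88} J. Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem[CKS01]{CKS01} J. S. Carter, S. Kamada, and M. Saito, \emph{Geometric interpretations of quandle homology}, J. Knot Theory Ramifications 10 (2001).

\bibitem[CKS04]{CKS04} J. S. Carter, S. Kamada, and M. Saito, \emph{Surfaces in $4$-space}, Springer, 2004.

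\bibitem[CS97]{CS97} J. S. Carter and M. Saito, \emph{A Seifert algorithm for knotted surfaces}, Topology 36 (1997).

\bibitem[Cha16]{Cha16} J. C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. 69 (2016).

\bibitem[FRS07]{FRS07} R. Fenn, C. Rourke, and B. Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[FQ90]{FQ90} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[HK79]{HK79} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. 16 (1979).

\bibitem[Kre99]{Kre99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[Per75]{Per75} B. Perron, \emph{Pseudo-isotopies de plongements en codimension $2$}, Bull. Soc. Math. France 103 (1975).

\bibitem[Rub83]{Rub83} D. Ruberman, \emph{Doubly slice knots and the Casson--Gordon invariants}, Trans. Amer. Math. Soc. 279 (1983).

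\bibitem[Sat02]{Sat02} S. Satoh, \emph{Surface diagrams of twist-spun $2$-knots}, J. Knot Theory Ramifications 11 (2002).

\bibitem[Sat]{Sat} S. Satoh, \emph{Non-additivity for triple point numbers on the connected sum of surface-knots}.

\bibitem[SS04]{SS04} S. Satoh and A. Shima, \emph{The $2$-twist-spun trefoil has the triple point number four}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem[Whi41]{Whi41} J. H. C. Whitehead, \emph{On incidence matrices, nuclei and homotopy types}, Ann. of Math. 42 (1941).

\bibitem[Whi50]{Whi50} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. 52 (1950).

\bibitem[YK75]{YK75} A. C. Yao and D. E. Knuth, \emph{Analysis of the subtractive algorithm for greatest common divisors}, Proc. Nat. Acad. Sci. U.S.A. 72 (1975).

\bibitem[Zee65]{Zee65} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965).

\end{thebibliography}
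\end{document}
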